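\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calT}{\mathcal T}
\newcommand{\nrm}[1]{\Vert #1\Vert}

\begin{document}

\title{A short construction of conical self-similar solutions for the 3D Muskat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of J.~Na: the 3D Muskat equation with equal viscosities has global self-similar solutions issuing from circular cones of small slope $s$, and their profiles lie within $O(s^3)$ of the linear profile in homogeneous Sobolev norms and in weighted $\dot W^{1,\infty}$ and $\dot W^{2,\infty}$ norms. We expand the equation in powers of the difference quotient and work in Besov spaces with summation index one. The nonlinear analysis then reduces to one estimate for an absolutely convergent one-dimensional integral. The range of slopes and the constants that we obtain do not depend on the Sobolev exponents.
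\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Muskat problem \cite{Muskat} concerns two immiscible incompressible fluids that move through a porous medium according to Darcy's law. A basic question is how the flow rounds off a singular point of the interface between them. For a conical point, scaling suggests that the answer is a self-similar solution. Na \cite{Na} constructed such solutions for circular cones of small slope. The purpose of this paper is to prove his theorem by a much shorter argument.

We take fluids of equal viscosity in $\R^3$, with the heavier one below the graph $z=f(t,x)$, $x\in\R^2$. Once the physical constants are normalized, $f$ obeys the contour equation of C\'ordoba and Gancedo \cite{CG}:
\begin{equation}\label{eq:Muskat}
 \partial_t f=\frac1{2\pi}\int_{\R^2}
 \frac{\alpha\cdot\nabla\Delta_\alpha f}{(1+(\Delta_\alpha f)^2)^{3/2}}\frac{d\alpha}{|\alpha|^2},
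 \qquad
 \Delta_\alpha f(x)=\frac{f(x)-f(x-\alpha)}{|\alpha|}.
\end{equation}
Its linearization at $f=0$ is $\partial_tf+\Lambda f=0$, where $\Lambda=(-\Delta)^{1/2}$. The scaling $f\mapsto\lambda^{-1}f(\lambda t,\lambda x)$ preserves both the equation and the cones $s|x|$.

\subsection{Previous works}
We mention only results related to the theorem or to our proof. A broader account is in \cite{Na}.

\medskip
\noindent\textbf{Well-posedness.}
Global solutions for small data in the Wiener algebra were obtained in \cite{CCGS,CCGRS} by expanding the nonlinearity in a power series. In three dimensions, Gancedo and Lazar \cite{GL} and Alazard and Q.-H.~Nguyen \cite{AN} treated Lipschitz data that are small in $\dot H^2$, and Cameron \cite{Cam} treated data of moderate slope and sublinear growth. Besov spaces with summation index one were used by H.~Q.~Nguyen \cite{Ng} and, in two dimensions, by Abels, Matioc and Walker \cite{AMW}. Cones satisfy the hypotheses of none of these results.

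\medskip
\noindent\textbf{Self-similar solutions.}
In two dimensions, Garc\'ia-Ju\'arez, G\'omez-Serrano, H.~Q.~Nguyen and Pausader \cite{GGNP} constructed self-similar solutions starting from corners of small slope. Data with several small corners were studied in \cite{GGHP}. The three-dimensional result, which is the closest to this paper, is Na's \cite{Na}. For the one-phase problem driven by surface tension, self-similar solutions were found by Agrawal and Patel \cite{AP} in two dimensions and by Wan and Yang \cite{WY} in three.

\subsection{Main results}
Let $\calM_R[f]$ be the right-hand side of \eqref{eq:Muskat} with the integral restricted to $|\alpha|<R$. It converges absolutely if $f\in C^2$. For an interface asymptotic to a cone, $\calM_R[f]$ diverges as $R\to\infty$, by an amount that does not depend on $x$. Hence \eqref{eq:Muskat} has to be read modulo functions of time, that is, modulo vertical translations of the interface. This reading is implicit in \cite{Na}, where the terms of the equation are estimated in homogeneous Sobolev seminorms, and Remark~\ref{rmk:divergence} shows that it cannot be avoided. Explicitly, we say that $f$ solves \eqref{eq:Muskat} if, at every point of $(0,\infty)\times\R^2$,
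\begin{equation}\label{eq:meaning}
 \partial_tf(t,x)-\partial_tf(t,0)=\calM[f(t,\cdot)](x),
 \qquad
 \calM[f](x):=\lim_{R\to\infty}\big(\calM_R[f](x)-\calM_R[f](0)\big).
\end{equation}
We regard radial profiles as functions on $\R^2$. If $f(t,x)=tk(x/t)$, then $\calM_R[f(t,\cdot)](x)=\calM_{R/t}[k](x/t)$. So for $k(0)=0$, equation \eqref{eq:meaning} becomes
\begin{equation}\label{eq:profile}
 k-y\cdot\nabla k=\calM[k].
\end{equation}
The profile to compare with is
\[
 k_s^{Lin}(y)=s\Big(\sqrt{|y|^2+1}-\log\big(\sqrt{|y|^2+1}+1\big)\Big).
\]

\begin{maintheorem}\label{thm:A}
There is $s_*>0$ with the following property. For every $s\in(0,s_*)$ there is a radial function $k_s\in C^2(\R^2)$ such that $f_s(t,x)=tk_s(x/t)$ solves \eqref{eq:Muskat} on $(0,\infty)\times\R^2$, and $f_s(t,x)\to s|x|$ locally uniformly as $t\to0$. For all $t_1\in(3/2,2)$ and $t^*\in(t_1,2)$,
\begin{equation}\label{eq:main}
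 \nrm{\nabla(k_s-k_s^{Lin})}_{\dot H^{t^*-1}\cap\dot H^{t_1}(\R^2)}
 +\sum_{1\le|\gamma|\le2}
 \bigg\Vert\frac{\nabla^\gamma(k_s-k_s^{Lin})}{|y|^{t_1-|\gamma|}}\bigg\Vert_{L^\infty(\R^2)}
 \le Cs^3,
\end{equation}
where $C$ is an absolute constant.
\end{maintheorem}

\begin{remark}
The main theorem of \cite{Na} gives \eqref{eq:main} for each $t_1\in(3/2,2)$, with some $t^*=t^*(t_1)$ and for $s<s_*(t_1)$. Theorem~\ref{thm:A} contains that statement. In addition, one solution and one threshold serve for all exponents.
\end{remark}

\medskip
\noindent\textbf{Interpretation of the result.}
Up to a constant, $k_s^{Lin}$ is the profile of the linear evolution of the cone $s|x|$. Thus the tip is rounded at once, in a region of size $t$, and the nonlinearity changes the linear picture only at order $s^3$. In particular, the correction is $O(s^3)$ in the critical spaces $\dot H^2$ and $\dot W^{1,\infty}$, although $k_s^{Lin}\notin\dot H^2$.

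\medskip
\noindent\textbf{Challenges and ideas of the proof.}
As in \cite{GGNP,Na}, we perturb the linear profile, invert $\Lambda-y\cdot\nabla+1$ by solving an ODE in the frequency variable, and apply the contraction principle. The inverse gains one derivative, so the nonlinear estimate may lose no more than one. It must also avoid Sobolev norms of $k_s^{Lin}$ of order at most $2$, which are infinite. In \cite{Na} this is achieved by applying $\Lambda^{t_1}$ to three nonlinear operators and splitting each result into seven terms.

We instead expand in powers of $\Delta_\alpha k$ and pair $\alpha$ with $-\alpha$. Every term is then built from the integrals
\[
 \int_0^\infty\Big((\Delta_{r\omega}k)^n-(-\Delta_{-r\omega}k)^n\Big)\frac{dr}r,
 \qquad \omega\in\bbS^1,
\]
taken modulo constants. Two observations control them.
\begin{enumerate}
\item The integrand contains the second difference $\Delta_{r\omega}k+\Delta_{-r\omega}k$ as a factor. The $\dot B^\sigma_{2,1}$ seminorm of this factor is integrable against $dr/r$, at the cost of exactly one derivative. So the triangle inequality and the usual product estimate suffice, and no commutator appears.
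\item For even $n$ the integral multiplies $\nabla k$, and we also need it to be bounded. Since $k$ is even, the integrand vanishes at $y=0$. The Lipschitz bound on $k$ then makes it $O(|y|/r)$, which controls large $r$.
\end{enumerate}
The undifferentiated factors are measured in $L^\infty$ and not in the Wiener algebra. This is why a power series can be used here, although the argument of \cite{CCGRS} does not apply to cones, as noted in \cite{Na}.

The individual tools are known. Power series were used in \cite{CCGS,CCGRS} and, for corners, in \cite{GGHP}. Second differences are central in \cite{CL,GL}. Symmetrization in $\alpha$ and the cancellation due to evenness appear in \cite{GGNP,GGHP,Na}. The form of the equation obtained by integrating by parts in $|\alpha|$ is standard; see for instance \cite{Cam}. The linear profile and the formula for the inverse come from \cite{Na}, and the inverse is written as an average of dilations in \cite{WY}. The weighted bounds rest on the radial inequality of Strauss \cite{Strauss}. What is new is the reduction of the whole nonlinear analysis to Lemma~\ref{lem:B}. We prove everything that we need beyond elementary Fourier analysis.

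\subsection{Outline of the paper}
Section~\ref{sec:prelim} introduces the function spaces. In Section~\ref{sec:proof} we first solve the linear equation, then deduce Theorem~\ref{thm:A} from one nonlinear estimate, and finally prove that estimate.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ and the constants implicit in $\lesssim$ are absolute. All regularity indices $\sigma$ lie in $[3/2,3]$. Let $\calC$ be the space of continuous functions $f:\R^2\to\R$ with at most linear growth. We use the Fourier transform $\int e^{-iy\cdot\xi}f(y)\,dy$, and for $f\in\calC$ we write $\widehat f$ for its \emph{restriction to} $\R^2\setminus\{0\}$. If $\widehat f=0$, then $f$ is a polynomial, necessarily affine. Therefore
\begin{equation}\label{eq:Liouville}
 f\in\calC\text{ radial},\quad f(0)=0,\quad \widehat f=0
 \qquad\Longrightarrow\qquad f=0.
\end{equation}

With $A_\lambda=\{\lambda<|\xi|<2\lambda\}$, the $\dot B^\sigma_{2,1}$ seminorm is
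\[
 [f]_\sigma=\int_0^\infty\lambda^\sigma\nrm{\widehat f}_{L^2(A_\lambda)}\frac{d\lambda}\lambda\in[0,\infty].
\]
It does not see constants, and $[f]_\sigma\le[f]_{\sigma_0}+[f]_{\sigma_1}$ for $\sigma_0\le\sigma\le\sigma_1$. Since $\int_0^\infty1_{A_\lambda}(\xi)\,d\lambda/\lambda=\log2$, the Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:embed}
 \nrm{|\xi|^\sigma\widehat f}_{L^2}+\nrm{|\xi|^{\sigma-1}\widehat f}_{L^1}\lesssim[f]_\sigma.
\end{equation}
Testing against $C_c^\infty(A_\lambda)$ and using Fubini's theorem, we also have
\begin{equation}\label{eq:Mink}
 \Big[\int f_a\,d\mu(a)\Big]_\sigma\le\int[f_a]_\sigma\,d\mu(a)
 \qquad\text{whenever }\int|f_a(y)|\,d\mu(a)\text{ has at most linear growth in }y.
\end{equation}

The following product estimate is classical; compare \cite[Chapter~2]{BCD}. We include the proof because our functions do not decay.

\begin{lemma}\label{lem:product}
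For bounded continuous functions $f_1,\dots,f_n$,
\[
 [f_1\cdots f_n]_\sigma\le C^n\sum_{j=1}^n[f_j]_\sigma\prod_{i\ne j}\nrm{f_i}_{L^\infty}.
\]
\end{lemma}

\begin{proof}
By induction it is enough to treat two functions $f,g$ with finite seminorms. Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ on the unit disc, and let $f_\lambda=\chi(D/\lambda)f$. Then
\[
 \nrm{f_\lambda}_{L^\infty}\lesssim\nrm f_{L^\infty},
 \qquad
 \nrm{f-f_\lambda}_{L^2}\lesssim\sum_{j\ge0}\nrm{\widehat f}_{L^2(A_{2^j\lambda})},
\]
so $\int_0^\infty\lambda^\sigma\nrm{f-f_\lambda}_{L^2}\,d\lambda/\lambda\lesssim[f]_\sigma$. The same holds for $g$. The Fourier transform of $f_\lambda g_\lambda$ vanishes on $A_{4\lambda}$, and hence
\[
 \nrm{\widehat{fg}}_{L^2(A_{4\lambda})}
 \lesssim\nrm{fg-f_\lambda g_\lambda}_{L^2}
 \lesssim\nrm{f-f_\lambda}_{L^2}\nrm g_{L^\infty}+\nrm f_{L^\infty}\nrm{g-g_\lambda}_{L^2}.
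\]
Now integrate against $\lambda^\sigma\,d\lambda/\lambda$.
\end{proof}

Let $X$ and $Y$ be the spaces of radial functions in $\calC$ that vanish at the origin and have finite norm
\[
 \nrm g_X=[g]_{3/2}+[g]_3,\qquad \nrm h_Y=[h]_{3/2}+[h]_2,
\]
respectively.

\begin{lemma}\label{lem:X}
Every real radial function $\psi$ with $\int_0^\infty(\lambda^{3/2}+\lambda^3)\nrm\psi_{L^2(A_\lambda)}\,d\lambda/\lambda<\infty$ equals $\widehat g$ for exactly one $g\in X$. The space $X$ is complete and is contained in $C^2(\R^2)$. For $g\in X$,
\begin{equation}\label{eq:Xpoint}
 \sup_{y\ne y'}\frac{|g(y)-g(y')|}{|y-y'|^{1/2}}+\nrm{\nabla g}_{L^\infty}+\nrm{\nabla^2g}_{L^\infty}\lesssim\nrm g_X.
\end{equation}
\end{lemma}

\begin{proof}
As in \eqref{eq:embed}, the given integral controls the $L^1$ norm of $(|\xi|^{1/2}+|\xi|^2)\psi$. Therefore
\begin{equation}\label{eq:rep}
 g(y)=\frac1{4\pi^2}\int_{\R^2}(e^{iy\cdot\xi}-1)\psi(\xi)\,d\xi
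\end{equation}
is a real radial $C^2$ function that satisfies $g(0)=0$, $\widehat g=\psi$ and \eqref{eq:Xpoint}. It is unique by \eqref{eq:Liouville}. Thus $g\mapsto\widehat g$ is an isometry of $X$ onto the space of these functions $\psi$. That space is complete, because absolutely convergent series converge in it by monotone convergence.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Analysis of the linearized equation}
On the Fourier side, with $\rho=|\xi|$, the operator $\Lambda-y\cdot\nabla+1$ becomes
\[
 \calD\psi:=(\rho+\rho\partial_\rho+3)\psi=\rho^{-2}e^{-\rho}\partial_\rho\big(\rho^3e^\rho\psi\big).
\]

\subsubsection{The homogeneous equation}
Put $\kappa=k_1^{Lin}-k_1^{Lin}(0)$ and $\langle y\rangle=\sqrt{|y|^2+1}$. Differentiation gives
\begin{equation}\label{eq:kappa}
 \nabla\kappa=\frac y{\langle y\rangle+1},\qquad
 |\nabla^2\kappa|\lesssim\frac1{\langle y\rangle},\qquad
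 \Delta\kappa=\frac1{\langle y\rangle}.
\end{equation}
The Fourier transform of $\langle y\rangle^{-1}$ is $2\pi e^{-\rho}/\rho$, so $\widehat\kappa=-2\pi\rho^{-3}e^{-\rho}$. Consequently
\[
 \calD\widehat\kappa=0,\qquad [\kappa]_\sigma<\infty\quad\text{for }\sigma>2.
\]
We look for the profile in the space
\[
 Z=\R\kappa\oplus X,\qquad \nrm{a\kappa+g}_Z=|a|+\nrm g_X.
\]
The sum is direct because $\kappa$ grows linearly and elements of $X$ do not. By the above and Lemma~\ref{lem:X},
\begin{equation}\label{eq:Z}
 \nrm{\nabla k}_{L^\infty}+\nrm{\nabla^2k}_{L^\infty}+[k]_\sigma\lesssim\nrm k_Z
 \qquad\text{for }k\in Z,\ \ 9/4\le\sigma\le3.
\end{equation}

\subsubsection{The inhomogeneous equation}
\begin{lemma}\label{lem:linear}
There is a linear map $\calL:Y\to X$ with $\calD\widehat{\calL h}=\widehat h$ and $\nrm{\calL h}_X\le2\nrm h_Y$.
\end{lemma}

\begin{proof}
Define the real radial function
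\[
 \psi(\xi)=\int_0^1e^{-(1-\tau)|\xi|}\,\tau^2\,\widehat h(\tau\xi)\,d\tau
 =\rho^{-3}e^{-\rho}\int_0^\rho\eta^2e^\eta\,\widehat h(\eta)\,d\eta .
\]
The integral converges because $|\xi|\widehat h\in L^1(\R^2)$ by \eqref{eq:embed}. The second expression shows that $\calD\psi=\widehat h$. With $a(\mu)=\nrm{\widehat h}_{L^2(A_\mu)}$, the first gives
\[
 \nrm\psi_{L^2(A_\lambda)}\le\int_0^1e^{-(1-\tau)\lambda}\,\tau\,a(\tau\lambda)\,d\tau
 =\lambda^{-2}\int_0^\lambda e^{\mu-\lambda}\mu\,a(\mu)\,d\mu .
\]
Therefore
\[
 \int_0^\infty\lambda^\sigma\nrm\psi_{L^2(A_\lambda)}\frac{d\lambda}\lambda
 \le\int_0^\infty\mu\,a(\mu)\Big(\int_\mu^\infty\lambda^{\sigma-3}e^{\mu-\lambda}\,d\lambda\Big)d\mu .
\]
The inner integral equals $1$ for $\sigma=3$, and is at most $2\mu^{-1/2}$ for $\sigma=3/2$. The right-hand side is thus at most $[h]_2$ in the first case and $2[h]_{3/2}$ in the second. Let $\calL h$ be the element of $X$ that Lemma~\ref{lem:X} associates with $\psi$.
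\end{proof}

\subsection{Fixed point formulation}
The following proposition, proved in Subsection~\ref{sec:nonlinear}, is all that we need to know about the nonlinearity.

\begin{proposition}\label{prop:key}
There are $\epsilon_0>0$ and a map $\calT:\{k\in Z:\nrm k_Z\le\epsilon_0\}\to Y$ with $\calT[0]=0$ such that the following holds. If $\nrm k_Z,\nrm{\tilde k}_Z\le\epsilon\le\epsilon_0$, then the limit $\calM[k]$ exists everywhere, is a radial function in $\calC$, and
\begin{gather}
 \widehat{\calM[k]}=-|\xi|\widehat k+\widehat{\calT[k]},\label{eq:split}\\
 \nrm{\calT[k]-\calT[\tilde k]}_Y\lesssim\epsilon^2\nrm{k-\tilde k}_Z.\label{eq:Lip}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\textbf{Step 1. The fixed point.}
Let $0<s\le\epsilon_0/2$, and consider $\Psi(g)=\calL\calT[s\kappa+g]$ on the ball $\nrm g_X\le s$. By Lemma~\ref{lem:linear} and \eqref{eq:Lip},
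\[
 \nrm{\Psi(g)}_X\le Cs^3,\qquad \nrm{\Psi(g)-\Psi(\tilde g)}_X\le Cs^2\nrm{g-\tilde g}_X .
\]
For $s$ below an absolute constant $s_*$, the map $\Psi$ is therefore a contraction of this ball. Its fixed point $g$ satisfies $\nrm g_X\lesssim s^3$. Set $k_s=s\kappa+g$.

\medskip
\textbf{Step 2. The equation.}
The function $E=k_s-y\cdot\nabla k_s-\calM[k_s]$ is radial, lies in $\calC$, and vanishes at $0$. By \eqref{eq:split},
\[
 \widehat E=s\calD\widehat\kappa+\calD\widehat g-\widehat{\calT[k_s]}=0.
\]
So $E=0$ by \eqref{eq:Liouville}, which is \eqref{eq:profile}. As $t\to0$, we have $t\kappa(x/t)\to|x|$ locally uniformly, while $|tg(x/t)|\lesssim s^3(t|x|)^{1/2}$ by \eqref{eq:Xpoint}. This gives the initial value.

\medskip
\textbf{Step 3. The estimates.}
The functions $k_s-k_s^{Lin}$ and $g$ differ by a constant. By \eqref{eq:embed} and \eqref{eq:rep},
\[
 \nrm{\nabla g}_{\dot H^\theta}\lesssim s^3\qquad\text{for all }\theta\in[1/2,2].
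\]
This bounds the first term of \eqref{eq:main}. It also shows that $\nabla^2g\in H^1$. Hence $w=\sum_{i,j}(\partial_i\partial_jg)^2$ is a continuous radial function in $W^{1,1}(\R^2)$, and Strauss's argument gives
\[
 2\pi|y|\,w(y)\le2\pi\int_{|y|}^\infty|w'(r)|\,r\,dr\le\nrm{\nabla w}_{L^1}
 \lesssim\nrm{\nabla^2g}_{L^2}\nrm{\nabla^3g}_{L^2}\lesssim s^6 .
\]
Combining this with \eqref{eq:Xpoint} and $\nabla g(0)=0$, we find
\[
 |\nabla g(y)|\lesssim s^3\min\{|y|,1\}\le s^3|y|^{t_1-1},\qquad
 |\nabla^2g(y)|\lesssim s^3\min\{1,|y|^{-1/2}\}\le s^3|y|^{t_1-2}
\]
for every $t_1\in(3/2,2)$. This proves \eqref{eq:main}.
\end{proof}

\subsection{The nonlinear operator}\label{sec:nonlinear}
In this subsection $\alpha=r\omega$ with $r>0$ and $\omega\in\bbS^1$, and $\sigma\in\{3/2,2\}$. All bounds are uniform in $\omega$. We write
\[
 S_\alpha k(y)=\Delta_\alpha k(y)+\Delta_{-\alpha}k(y)=\frac{2k(y)-k(y-\alpha)-k(y+\alpha)}r .
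\]

\begin{lemma}\label{lem:diff}
If $\nrm k_Z\le1$, then
\begin{alignat}{2}
 \nrm{\Delta_\alpha k}_{L^\infty}&\lesssim1,&\qquad
 \nrm{S_\alpha k}_{L^\infty}&\lesssim\min\{r,1\},\label{eq:d1}\\
 |\Delta_\alpha k(y)-\Delta_\alpha k(0)|&\lesssim|y|/r,&\qquad
 \int_0^{|y|/2}|S_{r\omega}k(y)|\frac{dr}r&\lesssim1,\label{eq:d2}\\
 [\Delta_\alpha k]_\sigma&\lesssim r^{-1/4},&\qquad
 \int_0^\infty[S_{r\omega}k]_\sigma\frac{dr}r&\lesssim1.\label{eq:d3}
\end{alignat}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:d1} and the first bound in \eqref{eq:d2} follow from \eqref{eq:Z} and Taylor's formula. For the second bound in \eqref{eq:d2}, write $k=a\kappa+g$. By \eqref{eq:kappa}, $|S_\alpha\kappa(y)|\lesssim r/|y|$ when $r\le|y|/2$. By \eqref{eq:Xpoint}, $|S_\alpha g(y)|\lesssim\min\{r,r^{-1/2}\}$. Both bounds have integral $O(1)$ against $dr/r$ on $(0,|y|/2)$.

The symbol of $\Delta_\alpha$ has modulus $|1-e^{-i\alpha\cdot\xi}|/r\le2r^{-1/4}|\xi|^{3/4}$. Thus $[\Delta_\alpha k]_\sigma\lesssim r^{-1/4}[k]_{\sigma+3/4}$. The symbol of $S_\alpha$ is $(2-2\cos(\alpha\cdot\xi))/r$, which is at most $4\min\{r\lambda^2,1/r\}$ on $A_\lambda$. Since $\int_0^\infty\min\{r\lambda^2,1/r\}\,dr/r=2\lambda$, Tonelli's theorem gives
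\[
 \int_0^\infty[S_{r\omega}k]_\sigma\frac{dr}r\le8[k]_{\sigma+1}.
\]
Both $\sigma+3/4$ and $\sigma+1$ lie in $[9/4,3]$, so \eqref{eq:d3} follows from \eqref{eq:Z}.
\end{proof}

For $k_1,\dots,k_n\in Z$ we define the multilinear expressions
\[
 P_\alpha=\prod_{i=1}^n\Delta_\alpha k_i-\prod_{i=1}^n(-\Delta_{-\alpha}k_i),
 \qquad
 B_\omega[k_1,\dots,k_n](y)=\int_0^\infty\big(P_{r\omega}(y)-P_{r\omega}(0)\big)\frac{dr}r .
\]
Both are zero when $n=0$. Since the $k_i$ are even functions,
\begin{equation}\label{eq:even}
 P_\alpha(0)=0\qquad\text{if $n$ is even.}
\end{equation}

\begin{lemma}\label{lem:B}
Let $\nrm{k_i}_Z\le1$ for $1\le i\le n$. Then
\begin{equation}\label{eq:dom}
 |P_\alpha(y)-P_\alpha(0)|\le C^n\min\{r,|y|/r\}.
\end{equation}
The function $B_\omega=B_\omega[k_1,\dots,k_n]$ is continuous in $(\omega,y)$ and satisfies
\[
 |B_\omega(y)|\le C^n|y|^{1/2},\qquad [B_\omega]_\sigma\le C^n .
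\]
If $n$ is even, then also $\nrm{B_\omega}_{L^\infty}\le C^n$.
\end{lemma}

\begin{proof}
Powers of $n$ are absorbed into $C^n$ throughout. Telescoping gives
\begin{equation}\label{eq:tele}
 P_\alpha=\sum_{j=1}^nS_\alpha k_j\prod_{i<j}\Delta_\alpha k_i\prod_{i>j}(-\Delta_{-\alpha}k_i).
\end{equation}
By \eqref{eq:d1}, this implies $\nrm{P_\alpha}_{L^\infty}\le C^nr$. By \eqref{eq:d1} and the first bound in \eqref{eq:d2}, each of the two products that define $P_\alpha$ differs from its value at $0$ by at most $C^n|y|/r$. This proves \eqref{eq:dom}. Integrating \eqref{eq:dom} gives the bound on $|B_\omega(y)|$, and dominated convergence gives continuity.

Next apply Lemma~\ref{lem:product} to \eqref{eq:tele}. By \eqref{eq:d1} and the first bound in \eqref{eq:d3},
\[
 [P_\alpha]_\sigma\le C^n\Big(\sum_{j=1}^n[S_\alpha k_j]_\sigma+\min\{r,1\}\,r^{-1/4}\Big).
\]
The integral of the right-hand side against $dr/r$ is at most $C^n$, by the second bound in \eqref{eq:d3}. So $[B_\omega]_\sigma\le C^n$ by \eqref{eq:Mink}.

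Finally, let $n$ be even, so that $P_\alpha(0)=0$. For $y\ne0$ we use \eqref{eq:tele} when $r<|y|/2$ and \eqref{eq:dom} when $r>|y|/2$. By \eqref{eq:d2},
\[
 |B_\omega(y)|\le C^n\Big(\sum_{j=1}^n\int_0^{|y|/2}|S_{r\omega}k_j(y)|\frac{dr}r+\int_{|y|/2}^\infty\frac{|y|}{r^2}\,dr\Big)\le C^n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\textbf{Step 1. Multilinear bounds.}
For $m\ge0$ and $k_0,\dots,k_{2m}\in Z$, set
\[
 \calT_m[k_0,\dots,k_{2m}]=\frac1{4\pi}\int_{\bbS^1}
 \Big((\omega\cdot\nabla k_0)\,B_\omega[k_1,\dots,k_{2m}]-B_\omega[k_0,\dots,k_{2m}]\Big)\,d\omega .
\]
This function is continuous, and it is radial because the integrand is unchanged when $y$ and $\omega$ are rotated together. By \eqref{eq:Z}, both $\nrm{\omega\cdot\nabla k_0}_{L^\infty}$ and $[\omega\cdot\nabla k_0]_\sigma$ are $\lesssim\nrm{k_0}_Z$. The factor multiplying $\omega\cdot\nabla k_0$ has an even number of arguments, so it is bounded. Lemmas~\ref{lem:B} and~\ref{lem:product}, together with \eqref{eq:Mink}, therefore give
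\begin{equation}\label{eq:Tm}
 \sup_{y\ne0}\frac{|\calT_m[k_0,\dots,k_{2m}](y)|}{|y|^{1/2}}+\nrm{\calT_m[k_0,\dots,k_{2m}]}_Y
 \le C^{2m+1}\prod_{i=0}^{2m}\nrm{k_i}_Z .
\end{equation}
Let $c_m=\binom{-3/2}m$, so that $c_0=1$ and $|c_m|\le(3/2)^m$. For $\epsilon_0$ small and $\nrm k_Z\le\epsilon_0$, the series
\[
 \calT[k]=\sum_{m\ge1}c_m\calT_m[k,\dots,k]
\]
converges locally uniformly, and its sum lies in $Y$ by \eqref{eq:Tm} and \eqref{eq:Mink}. Changing one argument at a time, we obtain
\[
 \nrm{\calT[k]-\calT[\tilde k]}_Y\le\sum_{m\ge1}(2m+1)|c_m|C^{2m+1}\epsilon^{2m}\nrm{k-\tilde k}_Z
 \lesssim\epsilon^2\nrm{k-\tilde k}_Z .
\]
This is \eqref{eq:Lip}.

\medskip
\textbf{Step 2. Expansion of $\calM$.}
We take $\epsilon_0$ so small that also $\nrm{\nabla k}_{L^\infty}\le1/2$. Let $F(z)=(1+z^2)^{-3/2}$, and let $G(z)=z(1+z^2)^{-1/2}$ be its odd primitive. For fixed $y$ and $\omega$, write $p=\omega\cdot\nabla k(y)$ and $q(r)=\Delta_{r\omega}k(y)$. Then $|p-q|\lesssim r$ and $\partial_r(rq)=\omega\cdot\nabla k(y-r\omega)$. Hence $\alpha\cdot\nabla\Delta_\alpha k=p-q-r\partial_rq$. In polar coordinates,
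\begin{equation}\label{eq:MR}
 \calM_R[k](y)=\frac1{2\pi}\int_{\bbS^1}\int_0^R(p-q)F(q)\frac{dr}r\,d\omega
 -\frac1{2\pi}\int_{\bbS^1}G(\Delta_{R\omega}k(y))\,d\omega .
\end{equation}
The boundary term $G(p)$ at $r=0$ has dropped out because it is odd in $\omega$.

Expand $F(q)=\sum_{m\ge0}c_mq^{2m}$, and average over $\omega$ and $-\omega$. This replaces $(p-q)q^{2m}$ by $\frac12\big(pP_\alpha^{(2m)}-P_\alpha^{(2m+1)}\big)$, where $P^{(n)}_\alpha$ is $P_\alpha$ with $k_1=\dots=k_n=k$. Now subtract the value at $y=0$. By \eqref{eq:d2}, the last integral in \eqref{eq:MR} contributes $O(|y|/R)$. By \eqref{eq:even}, we are left with
\[
 \frac1{4\pi}\sum_{m\ge0}c_m\int_{\bbS^1}\int_0^R
 \Big(p\,P^{(2m)}_{r\omega}(y)-\big(P^{(2m+1)}_{r\omega}(y)-P^{(2m+1)}_{r\omega}(0)\big)\Big)\frac{dr}r\,d\omega .
\]
By \eqref{eq:dom} and \eqref{eq:even}, the expression in parentheses is at most $(C\epsilon_0)^{2m+1}\min\{r,|y|/r\}$ in absolute value. For $\epsilon_0$ small we may thus let $R\to\infty$ by dominated convergence. The limit $\calM[k]$ exists and equals $\calT_0[k]+\calT[k]$, which is a radial function in $\calC$.

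\medskip
\textbf{Step 3. The linear term.}
We have $B_\omega[k]=\int_0^\infty(S_{r\omega}k-S_{r\omega}k(0))\,dr/r$. Testing against $C_c^\infty(\R^2\setminus\{0\})$ and using Fubini's theorem, we find
\[
 \widehat{\calT_0[k]}=-\frac{\widehat k}{4\pi}\int_{\bbS^1}\int_0^\infty\frac{2-2\cos(r\omega\cdot\xi)}{r^2}\,dr\,d\omega
 =-\frac{\widehat k}4\int_{\bbS^1}|\omega\cdot\xi|\,d\omega=-|\xi|\widehat k .
\]
This proves \eqref{eq:split}.
\end{proof}

\begin{remark}[The divergent constant]\label{rmk:divergence}
For a radial profile $k$ with $k(0)=0$, put $z(r)=k(r)/r$. Directly from the definition,
\[
 \calM_R[k](0)=\int_0^Rk'(r)F(z(r))\frac{dr}r .
\]
Any radial profile that satisfies \eqref{eq:main} has $\nrm{\nabla(k-k_s^{Lin})}_{L^\infty}\lesssim s^3$ by Sobolev embedding, with a constant depending on the exponents. For small $s$ it follows that $|z|\le2s$, and that $k'(r)\ge s/2$ for large $r$. Hence $\calM_R[k](0)\to\infty$. So for no such profile, whether the one in \cite{Na} or ours, does the integral in \eqref{eq:Muskat} converge without the subtraction of a constant.

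One may prefer to subtract an explicit constant. For $k=k_s$, formula \eqref{eq:MR} gives
\[
 \calM_R[k_s](0)=\int_0^Rz(r)F(z(r))\frac{dr}r+G(z(R)).
\]
Here $z(r)=O(r)$ near $0$, and $z(r)=s+O(r^{-1/2})$ at infinity by \eqref{eq:Xpoint}. Therefore $\calM_R[k_s](0)=sF(s)\log R+b_s+o(1)$ for some $b_s\in\R$. The profile $k_s+b_s$ also satisfies \eqref{eq:main}, and $f(t,x)=t(k_s(x/t)+b_s)$ solves
\[
 \partial_tf(t,x)=\lim_{R\to\infty}\Big(\calM_R[f(t,\cdot)](x)-\frac s{(1+s^2)^{3/2}}\log\frac Rt\Big)
\]
at every point of $(0,\infty)\times\R^2$.
\end{remark}

\end{document}
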